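\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\sdim}{s-dim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\conv}{\mathbin{\boldsymbol{.}}}

\title{Self-similar sets with overlaps in $\R^{d}$:\\ a short proof of Hochman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hochman's theorem on self-similar sets and measures in $\R^{d}$. For an iterated function system with no proper invariant affine subspace, the theorem says that the dimension can fall below the trivial bound only if cylinder maps come super-exponentially close, or if a non-trivial subspace invariant under the linear parts carries slices of full dimension. We obtain it in its entropy form, for every $d$ and with no condition on the orthogonal parts.

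The multi-scale inverse theorems of the original proof are replaced by an elementary statement: if a random isometry has large entropy, but the image of a random point reveals little about it, then the law of the point is almost invariant along an affine vector field. This follows from the chain rule, Pinsker's inequality and Taylor's formula.
\end{abstract}

\tableofcontents

\section{Introduction}

The dimension of a self-similar set is given by a simple formula when its pieces are well separated, and is hard to determine when they overlap. Hochman showed that on the line the formula remains valid unless some pieces are super-exponentially close \cite{H14}. In \cite{H15} he extended this to $\R^{d}$, where a second obstruction appears: the set may fill up the translates of an invariant subspace.

The proof in \cite{H15} is long. It rests on an inverse theorem for the entropy of convolutions, derived from a multidimensional Berry--Esseen estimate and the Ka\u{\i}manovich--Vershik lemma. It also needs a calculus of approximately concentrated, saturated and invariant subspaces, which vary with scale and position.

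Parts of the theorem have since been reached in other ways. Kittle and Kogler \cite{KK25} proved the dimension formula for linearly irreducible systems by their variance summation method, which also allows contraction on average and weaker separation. On the line, the exact overlaps conjecture was recently proved by OpenAI \cite{OA26} and by Kittle and Kogler \cite{KK26}. The latter paper reports two supplementary documents, one with an eight-page proof of the one-dimensional theorem of \cite{H14}, and one extending the new result to $\R^{d}$ when the rotations generate a virtually solvable group. We know these two documents only from their description there.

In the present paper we prove the full theorem of \cite{H15}, for arbitrary rotations and including the reducible case. The argument uses neither repeated convolutions nor a central limit theorem, and it produces the invariant subspace directly, without approximation. Beyond textbook facts we quote two results: the theorem of Feng and Hu on exact dimensionality, and the theorem of Falconer and Jin on dimension conservation. Both are also quoted in \cite{H15}.

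\subsection{Setup: self-similar sets and measures}

Write $rU+a$ for the map $x\mapsto rUx+a$ of $\R^{d}$, where $r>0$, $U$ is orthogonal and $a\in\R^{d}$, and let $G$ be the group of these maps. An iterated function system (IFS) is a finite family $\Phi=\{\varphi_{i}\}_{i\in\Lambda}$ with $\varphi_{i}=r_{i}U_{i}+a_{i}$ and $r_{i}<1$. It determines a non-empty compact set $X$, its attractor, and for each positive probability vector $p$ a self-similar probability measure $\mu$ on $X$, by
\[
X=\bigcup_{i\in\Lambda}\varphi_{i}X,\qquad\mu=\sum_{i\in\Lambda}p_{i}\cdot\varphi_{i}\mu .
\]
For a word $w=i_{1}\ldots i_{n}$ put $\varphi_{w}=\varphi_{i_{1}}\circ\dots\circ\varphi_{i_{n}}$, and let $r_{w},U_{w},p_{w}$ be the corresponding products.

Hausdorff dimension is denoted by $\dim$, and for measures $\dim\mu=\inf\{\dim E:\mu(E)>0\}$. Let
\[
H(p)=-\sum p_{i}\log p_{i},\qquad\chi=-\sum p_{i}\log r_{i}.
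\]
The similarity dimensions are $\sdim\mu=H(p)/\chi$ and the solution $s=\sdim X$ of $\sum r_{i}^{s}=1$. One always has
\begin{equation}\label{eq:trivial}
\dim X\le\min\{d,\sdim X\},\qquad\dim\mu\le\min\{d,\sdim\mu\}.
\end{equation}

We call $\Phi$ \emph{affinely irreducible} if no proper affine subspace of $\R^{d}$, points included, is preserved by all the $\varphi_{i}$. A linear subspace $V$ is \emph{$D\Phi$-invariant} if $U_{i}V=V$ for all $i$, and \emph{non-trivial} if $0<\dim V<d$. The conditional measures of $\mu$ on the translates of $V$ are denoted $\mu_{V+x}$.

\subsection{Main results}

Let
\[
\dist(rU+a,\,r'U'+a')=|\log r-\log r'|+\|U-U'\|+|a-a'|,
\]
and let $\Delta_{n}$ be the minimum of $\dist(\varphi_{w},\varphi_{w'})$ over distinct $w,w'\in\Lambda^{n}$. For sets, the result is as follows.

\begin{thm}[{Hochman \cite[Theorem 1.4]{H15}}]\label{thm:sets}
The attractor $X$ of an affinely irreducible IFS $\Phi$ has at least one of the following properties.
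\begin{enumerate}
\item[(i)] $\dim X=\min\{d,\sdim X\}$.
\item[(ii)] $-\frac1n\log\Delta_{n}\to\infty$.
\item[(iii)] $\dim(X\cap(V+x))=\dim V$ for some non-trivial $D\Phi$-invariant subspace $V$ and some $x\in X$.
\end{enumerate}
\end{thm}

This is deduced from a statement about the entropy of the measures
\[
\nu^{(n)}=\sum_{w\in\Lambda^{n}}p_{w}\cdot\delta_{\varphi_{w}}
\]
on $G$. Identify $2^{-\tau}U+a\in G$ with the point $(\tau,U,a)\in\R^{1+d^{2}+d}$. Let $\mathcal D_{k}^{G}$ be the partition of $G$ by dyadic cubes of side $2^{-k}$ in these coordinates, and let $\mathcal E_{k}^{G}$ be the coarser partition which records only the dyadic cube containing $a$. Non-integer levels are rounded down. Put $n'=\lfloor n\chi\rfloor$, so that a typical word of length $n$ contracts by about $2^{-n'}$.

\begin{thm}[{Hochman \cite[Theorem 1.5 and Section 6.5]{H15}}]\label{thm:main}
A self-similar measure $\mu$ of an affinely irreducible IFS $\Phi$ has at least one of the following properties.
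\begin{enumerate}
\item[(i$'$)] $\dim\mu=\min\{d,\sdim\mu\}$.
\item[(ii$'$)] $\frac1{n'}H(\nu^{(n)},\mathcal D_{qn}^{G}\,|\,\mathcal E_{n'}^{G})\to0$ as $n\to\infty$, for every $q>1$.
\item[(iii$'$)] For some non-trivial $D\Phi$-invariant subspace $V$, we have $\dim\mu_{V+x}=\dim V$ for $\mu$-a.e.\ $x$.
\end{enumerate}
This remains true when (i$'$) is strengthened to $\dim\mu=d$. Moreover, if (ii$'$) holds and (i$'$) fails, then $-\frac1n\log\Delta_{n}\to\infty$.
\end{thm}

The applications in \cite{H15} to algebraic and parametric systems are consequences of these two theorems. We do not reprove the general inverse theorems of that paper; they are not needed here.

\subsection{The method and its sources}

Let $Y$ have law $\mu$. If (ii$'$) fails, self-similarity provides random isometries $h$, independent of $Y$, with entropy of order $m$ at scale $2^{-m}$ but with mutual information $I(h;hY)=o(m)$. Reveal $h$ a few binary digits at a time. At many steps there are two likely, non-adjacent cells for $h$ to fall into, and at most of these steps the two resulting laws of $hY$ are close. The barycenters of $h$ in the two cells differ by an affine vector field $\xi$. At a somewhat coarser scale, the difference of the two laws is to first order the derivative of $\mu$ along $\xi$. So $\mu$ is almost invariant along $\xi$. Zooming in on a point turns $\xi$ into a constant field, and the constant fields obtained in this way lie in an invariant subspace with slices of full dimension.

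Several ingredients are borrowed. The reduction to an entropy growth problem for isometries, and the linearization of their action, are Hochman's. Proposition \ref{prop:slices} condenses the argument of \cite[Section 6.4]{H15}, which builds on \cite{HS12}, and our passage from $\mu$ to its cylinder measures parallels \cite[Section 6.2]{H15}. Extracting an entropy gain from a pair of separated points at each scale goes back to Varj\'u \cite{V19}, and Taylor expansion of the action at a given scale is also used in \cite{KK24,KK25}. Our seminorm $N_{t}$ is a first-order, directional relative of the ``detail'' used in those two papers. Its stability under multiplication by functions is modeled on the tangent bundle of a measure \cite{BBS97}. The use of Pinsker's inequality to obtain almost invariance is familiar from random walks, see e.g.\ \cite{BDKY15}. The closest argument we know is \cite[Lemma 2.3]{OA26}, which on the line passes from small mutual information to almost invariance, and from there to full dimension. What we add is the comparison of barycenters in Theorem \ref{thm:inverse}, and the construction of the subspace in Proposition \ref{prop:subspace}.

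\subsection{Organization and notation}

Section \ref{sec:inverse} states and proves the inverse theorem, which makes no use of self-similarity. Section \ref{sec:selfsimilar} applies it to self-similar measures and proves the main results.

Logarithms are to base $2$. Implied constants may depend on $d$, $\Phi$ and $\mu$, but on no other parameter unless this is indicated. The main notation is collected below.

\medskip
\noindent
\begin{tabular}{ll}
\hline
$[z]_{k}$ & The dyadic cube of side $2^{-k}$ containing the point $z$\\
$\|\lambda\|$ & $\sup_{|f|\le1}\int f\,d\lambda$, the total variation of a signed measure\\
$\A$ & Affine maps $x\mapsto Ax+b$, identified with Euclidean $\R^{M}$, $M=d^{2}+d$\\
$\theta\conv\mu$ & The law of $hY$, where $h\sim\theta$ and $Y\sim\mu$ are independent\\
$H$, $I$ & Entropy and mutual information, Section \ref{sub:entropy}\\
$\F_{t}$, $N_{t}$ & Test functions and seminorm at scale $t$, Section \ref{sub:fields}\\
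\hline
\end{tabular}

\section{An inverse theorem for isometries acting on $\R^{d}$}\label{sec:inverse}

In this section $\mu$ is any compactly supported probability measure on $\R^{d}$, and $Y$ is a random point with law $\mu$. Elements of $\A$ will serve both as maps and as vector fields.

\subsection{Preliminaries on entropy}\label{sub:entropy}

For a random variable $A$ with finitely many values, $H(A)$ is its Shannon entropy, and $I(A;B|C)=H(A|C)-H(A|B,C)$. We freely use the chain rule and the standard monotonicity properties of $H$ and $I$, see \cite{CT06}.

Let $\lambda$ be the law of $B$, and $\lambda_{a}$ its law given $A=a$. Since $I(A;B)$ is the average Kullback--Leibler divergence of $\lambda_{a}$ from $\lambda$, Pinsker's inequality gives $I(A;B)\ge\frac12\sum_{a}\PP(A=a)\|\lambda_{a}-\lambda\|^{2}$. Hence, if $a$ and $b$ are two values of $A$, each of probability at least $\eta$, then
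\begin{equation}\label{eq:pinsker}
I(A;B)\ge\frac{\eta}{4}\|\lambda_{a}-\lambda_{b}\|^{2}.
\end{equation}

Next, suppose that given $B$ a random point $Z\in\R^{l}$ lies in a ball of radius $O(2^{-\tau})$, where $\tau$ is a function of $B$. Counting the cubes which meet this ball gives
\begin{equation}\label{eq:count}
H([Z]_{k}\,|\,B)\le l\cdot\E(k-\tau)^{+}+O_{l}(1).
\end{equation}
In particular, perturbing $Z$ by $O(2^{-k})$ changes $H([Z]_{k})$ by $O(1)$. Likewise, $H([\varphi Z]_{n+k})=H([Z]_{k})+O(1)$ for a similarity $\varphi$ of ratio comparable to $2^{-n}$.

\subsection{Almost invariance along a vector field}\label{sub:fields}

For $t>0$, let $\F_{t}$ be the set of $f\in C^{2}(\R^{d})$ such that, everywhere,
\[
|f|\le1,\qquad|\nabla f|\le t^{-1},\qquad\|\nabla^{2}f\|\le t^{-2}.
\]

\begin{defn}
For a $\mu$-integrable vector field $F:\R^{d}\to\R^{d}$, let
\[
N_{t}(F)=\sup_{f\in\F_{t}}\;t\int F\cdot\nabla f\,d\mu .
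\]
We say that $\mu$ is \emph{almost invariant along $F$} if $\liminf_{t\to0}N_{t}(F)=0$.
\end{defn}

Thus $N_{t}(F)$ measures, to first order, how visible it is at resolution $t$ when each point $x$ is moved by $tF(x)$. We identify $v\in\R^{d}$ with the constant field.

\begin{lem}\label{lem:N}
\leavevmode
\begin{enumerate}
\item $N_{t}$ is a seminorm, and $N_{t}(F)\le\|F\|_{L^{1}(\mu)}$.
\item $N_{t}\le\max\{t/u,u/t\}\cdot N_{u}$ for all $t,u>0$.
\item Let $F$ be bounded on $\supp\mu$, and suppose that $t_{k}\to0$ and $N_{t_{k}}(F)\to0$. Then $N_{t_{k}}(\rho F)\to0$ for every $\rho\in L^{1}(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. Part (2) follows from the inclusions $(u/t)^{2}\F_{u}\subseteq\F_{t}\subseteq\F_{u}$, valid for $u\le t$.

For (3), by (1) and density in $L^{1}(\mu)$ we may assume that $\rho$ is smooth and compactly supported. If $t\le1$ and $f\in\F_{t}$, then $\rho f\in C_{\rho}\F_{t}$ for a constant $C_{\rho}$. Therefore
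\[
t\int\rho F\cdot\nabla f\,d\mu=t\int F\cdot\nabla(\rho f)\,d\mu-t\int fF\cdot\nabla\rho\,d\mu\le C_{\rho}N_{t}(F)+O_{\rho,F}(t).\qedhere
\]
\end{proof}

We can now state the inverse theorem. A random isometry is regarded as a random point of $\A=\R^{M}$.

\begin{thm}\label{thm:inverse}
Suppose that $\mu$ is not almost invariant along any non-zero $\xi\in\A$. Then for every $\delta>0$ there is a $C=C(\mu,\delta)$ such that, for every $m\in\mathbb N$ and every random isometry $h$ which takes finitely many values and is independent of $Y$,
\[
H([h]_{m}\,|\,[h]_{0})\le\delta m+C\bigl(1+I(h;hY)\bigr).
\]
\end{thm}

\subsection{Linearization}

\begin{lem}\label{lem:taylor}
There is a $C_{0}=C_{0}(\mu)>0$ with the following property. Let $\theta_{1},\theta_{2}$ be finitely supported probability measures on a set of isometries of diameter at most $\sigma$ in $\A$, and let $b_{1},b_{2}\in\A$ be their barycenters. Then there is a $\xi\in\A$ with $\|\xi\|=\|b_{1}-b_{2}\|$ such that, for all $t>0$,
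\[
\|\theta_{1}\conv\mu-\theta_{2}\conv\mu\|\ge\frac{N_{t}(\xi)}{t}-C_{0}\frac{\sigma^{2}}{t^{2}}.
\]
\end{lem}

\begin{proof}
Composition on the left with an isometry of $\R^{d}$ is an affine isometry of $\A$, and does not change the left-hand side. So we may assume that the set contains the identity. Then $|hx-x|=O(\sigma)$ for $h$ in the set and $x\in\supp\mu$, and for $f\in\F_{t}$ Taylor's formula gives
\[
f(hx)=f(x)+(hx-x)\cdot\nabla f(x)+O(\sigma^{2}/t^{2}).
\]
Integrating against $(\theta_{1}-\theta_{2})\times\mu$, with $\xi=b_{1}-b_{2}$, we get
\[
\int f\,d(\theta_{1}\conv\mu-\theta_{2}\conv\mu)=\int\xi\cdot\nabla f\,d\mu+O(\sigma^{2}/t^{2}).
\]
Now take the supremum over $f\in\F_{t}$.
\end{proof}

\subsection{Proof of the inverse theorem}

First, there are $c,t_{0}>0$ such that
\begin{equation}\label{eq:lower}
N_{t}(\xi)\ge c\|\xi\|\qquad\text{for all }\xi\in\A\text{ and }0<t\le t_{0}.
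\end{equation}
Otherwise there would be $t_{k}\to0$ and unit vectors $\xi_{k}\in\A$ with $N_{t_{k}}(\xi_{k})\to0$. By Lemma \ref{lem:N}(1), $\mu$ would be almost invariant along any accumulation point of the $\xi_{k}$.

Fix an integer $L\ge(M+2)/\delta$ and put $Q_{j}=[h]_{jL}$. We claim that there are $j_{0}$ and $C_{1}$, depending only on $\mu$ and $L$, such that for $j\ge j_{0}$,
\begin{equation}\label{eq:step}
H(Q_{j+1}|Q_{j})\le M+2+C_{1}\cdot I(Q_{j+1};hY\,|\,Q_{j}).
\end{equation}
It is enough to prove this after conditioning on a value of $Q_{j}$. Then $h$ is still independent of $Y$, it lies in a cube of diameter $\sigma=\sqrt M\,2^{-jL}$, and $Q_{j+1}$ ranges over $2^{ML}$ subcubes. Call a subcube \emph{heavy} if its probability is at least $\eta=2^{-ML}/(ML)$. The remaining subcubes have total probability at most $1/(ML)$.

Suppose there are at most $2^{M}$ heavy subcubes. Conditioning on whether $Q_{j+1}$ is heavy, we find
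\[
H(Q_{j+1})\le1+M+\frac1{ML}\cdot ML=M+2,
\]
as required.

Suppose instead there are more than $2^{M}$. Then two of them have grid positions congruent modulo $2$ in every coordinate, so their distance is at least $2^{-(j+1)L}=\kappa\sigma$, where $\kappa=2^{-L}/\sqrt M$. Let $\theta_{1},\theta_{2}$ be the laws of $h$ conditioned on these two cubes. Cubes are convex, so the barycenters of $\theta_{1},\theta_{2}$ are also at distance at least $\kappa\sigma$. Put $K=2C_{0}/(c\kappa)$ and $t=K\sigma$, and choose $j_{0}$ so that $t\le t_{0}$ when $j\ge j_{0}$. By Lemma \ref{lem:taylor} and \eqref{eq:lower},
\[
\|\theta_{1}\conv\mu-\theta_{2}\conv\mu\|\ge\frac{c\kappa}{K}-\frac{C_{0}}{K^{2}}=\frac{c\kappa}{2K}.
\]
So by \eqref{eq:pinsker}, $I(Q_{j+1};hY)$ is at least a positive constant depending only on $\mu$ and $L$. Since $H(Q_{j+1})\le ML$, this gives \eqref{eq:step} for a suitable $C_{1}$.

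Finally, let $J=\lceil m/L\rceil$. Each $Q_{j}$ is a function of $Q_{j+1}$, so by the chain rule,
\[
\sum_{j<J}H(Q_{j+1}|Q_{j})\ge H([h]_{m}\,|\,[h]_{0}),\qquad\sum_{j<J}I(Q_{j+1};hY\,|\,Q_{j})\le I(h;hY).
\]
Summing \eqref{eq:step}, and using $H(Q_{j+1}|Q_{j})\le ML$ for $j<j_{0}$, we obtain
\[
H([h]_{m}\,|\,[h]_{0})\le j_{0}ML+(M+2)(m/L+1)+C_{1}\cdot I(h;hY).
\]
This proves Theorem \ref{thm:inverse}.\qed

\section{Self-similar sets and measures on $\R^{d}$}\label{sec:selfsimilar}

From now on $\mu$ is a self-similar measure for $\Phi$ and $p$, and $\alpha=\dim\mu$. Let $\omega_{1},\omega_{2},\ldots$ be independent symbols with law $p$, and put
\[
g_{n}=\varphi_{\omega_{1}\ldots\omega_{n}},\qquad Y=\lim_{n\to\infty}g_{n}(0).
\]
Then $g_{n}\sim\nu^{(n)}$ and $Y\sim\mu$. Also $Y=g_{n}Y_{n}$, where $Y_{n}\sim\mu$ is the point coded by $\omega_{n+1},\omega_{n+2},\ldots$

Let $r_{\min}=\min_{i}r_{i}$. For $0<u<1$, let $W(u)$ be the set of words $w$ with $r_{w}\le u$ which have no proper prefix with this property. Exactly one prefix of $\omega$ belongs to $W(u)$, so
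\begin{equation}\label{eq:cut}
\mu=\sum_{w\in W(u)}p_{w}\cdot\varphi_{w}\mu,\qquad\text{and}\qquad r_{\min}u<r_{w}\le u\ \text{ for }w\in W(u).
\end{equation}

\subsection{Preliminaries on dimension}

A measure is exact dimensional if its local dimension exists and is almost everywhere constant. For a bounded random point $Z$ with exact dimensional law, $\frac1kH([Z]_{k})$ converges to the dimension of the law, see \cite{FLR02}. We use the following two results, neither of which requires any separation.

\begin{thm}[{Feng--Hu \cite[Theorem 2.8]{FH09}}]\label{thm:FH}
The measure $\mu$ is exact dimensional, and $\chi\alpha=H(p)-H(\omega_{1}|Y)=I(\omega_{1};Y)$.
\end{thm}

\begin{thm}[{Falconer--Jin \cite[Theorem 3.1]{FJ14}}]\label{thm:FJ}
Let $V$ be a non-trivial $D\Phi$-invariant subspace, and $\pi$ the orthogonal projection to $V^{\perp}$. Then $\pi\mu$ is exact dimensional. For $\mu$-a.e.\ $x$ so is $\mu_{V+x}$, and
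\[
\dim\mu_{V+x}=\dim\mu-\dim\pi\mu .
\]
\end{thm}

In \cite{FJ14} this is stated for $\pi O$ in place of $\pi$, for Haar-a.e.\ $O$ in the closed group generated by the $U_{i}$. That is the same statement here, since $\pi O=O\pi$. It is also assumed there that $\det U_{i}=1$, which can be arranged by passing to $U_{i}\oplus\det U_{i}$ and $\mu\times\delta_{0}$ on $\R^{d+1}$.

\subsection{From an affine field to an invariant subspace}

\begin{prop}\label{prop:subspace}
Suppose that $\Phi$ is affinely irreducible and that $\mu$ is almost invariant along some non-zero $\xi\in\A$. Then there is a $D\Phi$-invariant subspace $V\neq\{0\}$ such that $\lim_{t\to0}N_{t}(v)=0$ for every $v\in V$.
\end{prop}

\begin{proof}
For a word $w$ we have $p_{w}\cdot\varphi_{w}\mu\le\mu$, so $\varphi_{w}\mu$ has a density $\rho_{w}$ with respect to $\mu$. For $F\in\A$ let $\varphi_{w}^{*}F=U_{w}^{-1}(F\circ\varphi_{w})\in\A$. The map $f\mapsto f\circ\varphi_{w}$ is a bijection from $\F_{t}$ to $\F_{t/r_{w}}$, and
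\[
t\int\rho_{w}F\cdot\nabla f\,d\mu=\frac{t}{r_{w}}\int\varphi_{w}^{*}F\cdot\nabla(f\circ\varphi_{w})\,d\mu .
\]
Hence
\begin{equation}\label{eq:pullback}
N_{t}(\rho_{w}F)=N_{t/r_{w}}(\varphi_{w}^{*}F).
\end{equation}

Choose $t_{k}\to0$ with $N_{t_{k}}(\xi)\to0$, and let
\[
\A_{0}=\{F\in\A:N_{t_{k}}(F)\to0\},\qquad V=\{\text{constant fields in }\A_{0}\}.
\]
The set $\A_{0}$ is a linear subspace of the finite-dimensional space $\A$, so it is closed. By \eqref{eq:pullback} and Lemma \ref{lem:N}(2),(3), it is mapped into itself by every $\varphi_{w}^{*}$. Since $\varphi_{i}^{*}v=U_{i}^{-1}v$ for constant $v$, the subspace $V$ is $D\Phi$-invariant.

We show that $V\ne\{0\}$. The affine hull of $X$ is preserved by $\Phi$, so it is $\R^{d}$, and therefore $\xi(x_{0})\ne0$ for some $x_{0}\in X$. Take a sequence of words $w$, with lengths tending to infinity, along which $\varphi_{w}(0)\to x_{0}$. The linear part of $\varphi_{w}^{*}\xi\in\A_{0}$ is $O(r_{w})$, and its constant term has norm $|\xi(\varphi_{w}(0))|\to|\xi(x_{0})|$. So a subsequence converges to a non-zero element of $V$.

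It remains to pass from the scales $t_{k}$ to all scales. Let
\[
\varepsilon(t)=\sup\{N_{t}(v):v\in V,\ |v|\le1\}.
\]
Expanding $v$ in a basis of $V$ shows that $\varepsilon(t_{k})\to0$. Let $t<t_{k}$, and apply \eqref{eq:cut} with $u=t/t_{k}$. For $w\in W(u)$ we have $t_{k}\le t/r_{w}<t_{k}/r_{\min}$, and $\sum_{w\in W(u)}p_{w}\rho_{w}=1$. So for $v\in V$ with $|v|\le1$, by \eqref{eq:pullback} and Lemma \ref{lem:N}(1),(2),
\[
N_{t}(v)\le\sum_{w\in W(u)}p_{w}N_{t/r_{w}}(U_{w}^{-1}v)\le\varepsilon(t_{k})/r_{\min}.
\]
Thus $\varepsilon(t)\to0$ as $t\to0$.
\end{proof}

\subsection{Entropy and dimension of slices}

\begin{prop}\label{prop:slices}
Let $V\neq\{0\}$ be a $D\Phi$-invariant subspace such that $\lim_{t\to0}N_{t}(v)=0$ for every $v\in V$. Then $\dim\mu_{V+x}=\dim V$ for $\mu$-a.e.\ $x$. (When $V=\R^{d}$ this means that $\dim\mu=d$.)
\end{prop}

\begin{proof}
Choose orthonormal coordinates in which $V=\R^{\ell}\times\{0\}$, and let $\pi$ be the projection to $V^{\perp}$. By Theorem \ref{thm:FJ}, it suffices to prove that $\alpha\ge\ell+\dim\pi\mu$.

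Fix a random vector $Z$, independent of $\omega$, with a smooth density supported in the unit ball. Fix $L\in\mathbb N$. For $n\ge1$ put $t=2^{-n-L}$ and $Y'=Y+tZ$, and let $\lambda$ be the law of $Y'$. By the chain rule,
\begin{equation}\label{eq:split}
H([Y']_{n+L}\,|\,[Y']_{n})=H([\pi Y']_{n+L}\,|\,[Y']_{n})+H([Y']_{n+L}\,|\,[Y']_{n},[\pi Y']_{n+L}).
\end{equation}
We estimate the two terms on the right. All implied constants are independent of $n$ and $L$.

For the first term, let $w$ be the prefix of $\omega$ in $W(2^{-n})$. Given $w$, the point $Y'$ lies in a ball of radius $O(2^{-n})$. Also, since $V$ is invariant, the law of $\pi Y$ given $w$ is the image of $\pi\mu$ under a similarity of ratio comparable to $2^{-n}$. By \eqref{eq:count} and the remarks following it,
\[
H([\pi Y']_{n+L}\,|\,[Y']_{n})\ge H([\pi Y']_{n+L}\,|\,w)-H([Y']_{n}\,|\,w)\ge H([\pi Y]_{L})-O(1).
\]

For the second term, let $E\subseteq\R^{d}$ be a Borel set and $f(x)=\PP(x+tZ\in E)$. Differentiating the density of $Z$ shows that $f$ and all its translates belong to $C\F_{t}$, with $C$ depending only on $Z$. So for fixed $v\in V$,
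\[
\lambda(E-tv)-\lambda(E)=\int_{0}^{1}t\int v\cdot\nabla f(x+utv)\,d\mu(x)\,du=O(N_{t}(v)).
\]
Thus the total variation distance between $\lambda$ and its translate by $tv$ tends to $0$ as $n\to\infty$. Now, a value of $([Y']_{n},[\pi Y']_{n+L})$ is a box $B$ made up of $2^{\ell L}$ dyadic cubes of side $t$. Any two of them differ by a translation $tv$, with $v$ in the finite set $\{-2^{L},\ldots,2^{L}\}^{\ell}\times\{0\}\subseteq V$. Therefore
\[
\sum_{B}\ \sum_{Q,Q'\subseteq B}|\lambda(Q)-\lambda(Q')|\to0\qquad\text{as }n\to\infty,
\]
where $Q,Q'$ range over these cubes. This says that, on average over $B$, the conditional distribution on the cubes of $B$ tends to the uniform one. By continuity of entropy on the simplex, the second term tends to $\ell L$.

The left-hand side of \eqref{eq:split} equals $H([Y]_{n+L})-H([Y]_{n})+O(1)$. So for all large $n$,
\[
H([Y]_{n+L})-H([Y]_{n})\ge\ell L+H([\pi Y]_{L})-O(1).
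\]
Averaging over $n=L,2L,3L,\ldots$ gives $\alpha L\ge\ell L+H([\pi Y]_{L})-O(1)$. Divide by $L$ and let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $\mu$ is almost invariant along a non-zero affine field, then Propositions \ref{prop:subspace} and \ref{prop:slices} give either (iii$'$) or $\dim\mu=d$, and the latter implies (i$'$) by \eqref{eq:trivial}. We may therefore assume that $\mu$ satisfies the hypothesis of Theorem \ref{thm:inverse}, and prove (ii$'$).

Write $g_{n}=2^{-T}U+a$. The variable $T$ is a sum of $n$ independent, identically distributed, positive bounded variables of mean $\chi$, and it takes at most $(n+1)^{|\Lambda|}$ values. Hence
\begin{equation}\label{eq:T}
H(T)=o(n),\qquad\E|T-n'|=o(n).
\end{equation}
Define a random isometry $h$ and a coarse description $\zeta$ of $g_{n}$ by
\[
h=2^{T}g_{n}=U+2^{T}a,\qquad\zeta=(T,[h]_{0}).
\]

\begin{lem}\label{lem:info}
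$I(g_{n};Y\,|\,\zeta)=o(n)$.
\end{lem}

\begin{proof}
Given $\omega_{1},\ldots,\omega_{k-1}$, the point $Y$ is a bijective function of $Y_{k-1}$, and $(\omega_{k},Y_{k-1})$ has the law of $(\omega_{1},Y)$. By the chain rule and Theorem \ref{thm:FH},
\[
I(g_{n};Y)\le\sum_{k=1}^{n}I(\omega_{k};Y\,|\,\omega_{1},\ldots,\omega_{k-1})=n\chi\alpha .
\]
Given $\zeta$, the point $Y$ lies in a ball of radius $O(2^{-T})$. By \eqref{eq:count} and \eqref{eq:T},
\[
I(\zeta;Y)\ge H([Y]_{n'})-H([Y]_{n'}\,|\,\zeta)=n\chi\alpha-o(n).
\]
Since $\zeta$ is a function of $g_{n}$, we have $I(g_{n};Y|\zeta)=I(g_{n};Y)-I(\zeta;Y)$.
\end{proof}

Fix $q>1$ and let $m=\lfloor qn\rfloor$. Given $\zeta$, the cube $[h]_{0}$ is fixed and $h$ is independent of $Y_{n}\sim\mu$. Moreover $h$ and $hY_{n}=2^{T}Y$ are then bijective functions of $g_{n}$ and $Y$, respectively. Apply Theorem \ref{thm:inverse} for each value of $\zeta$, and average. For every $\delta>0$ this gives
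\[
H([h]_{m}\,|\,\zeta)\le\delta m+C(\mu,\delta)\bigl(1+I(g_{n};Y\,|\,\zeta)\bigr).
\]
By Lemma \ref{lem:info}, it follows that $H([h]_{m}\,|\,\zeta)=o(n)$.

It remains to return to the partitions of $G$. Let $[g_{n}]_{m}$ denote the dyadic cube containing $(T,U,a)$. Then
\begin{align*}
H(\nu^{(n)},\mathcal D_{m}^{G}\,|\,\mathcal E_{n'}^{G})&=H([g_{n}]_{m}\,|\,[a]_{n'})\\
&\le H(\zeta\,|\,[a]_{n'})+H([h]_{m}\,|\,\zeta)+H([g_{n}]_{m}\,|\,\zeta,[h]_{m}).
\end{align*}
Given $T$ and $[a]_{n'}$, the isometry $h$ lies in a ball of radius $O(1+2^{T-n'})$, so the first term is $o(n)$ by \eqref{eq:count} and \eqref{eq:T}. We have just shown that the second is $o(n)$. The third is $O(1)$, because $T\ge0$ and so $T$ and $[h]_{m}$ determine $(T,U,a)$ up to $O(2^{-m})$. This proves (ii$'$).

For the last assertion of the theorem, suppose that (ii$'$) holds but $-\frac1n\log\Delta_{n}$ does not tend to infinity. Then there is a $q>1$ such that $\Delta_{n}\ge2^{-(q-1)n}$ for infinitely many $n$. The cells of $\mathcal D_{qn}^{G}$ have diameter $O(2^{-qn})$, so for large $n$ of this kind $[g_{n}]_{qn}$ determines $\omega_{1},\ldots,\omega_{n}$. Along these $n$,
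\[
nH(p)=H([g_{n}]_{qn})\le H([a]_{n'})+o(n)\le H([Y]_{n'})+o(n)=n\chi\alpha+o(n).
\]
The first inequality is (ii$'$). The second follows from $|a-Y|=O(2^{-T})$, by conditioning on $T$ and $[Y]_{n'}$ and using \eqref{eq:count} and \eqref{eq:T}. Thus $\alpha\ge\sdim\mu$, and (i$'$) holds by \eqref{eq:trivial}.\qed

\subsection{Proof of Theorem \ref{thm:sets}}

Let $s=\sdim X$, and let $\mu$ be the self-similar measure with weights $p_{i}=r_{i}^{s}$, so that $\sdim\mu=s$. Apply Theorem \ref{thm:main}. If (i$'$) holds, then $\dim X\ge\dim\mu=\min\{d,s\}$, which gives (i) by \eqref{eq:trivial}. If (iii$'$) holds, then so does (iii), because $\mu_{V+x}$ is supported on $X\cap(V+x)$ for $\mu$-a.e.\ $x$. In the remaining case (ii$'$) holds and (i$'$) fails, which gives (ii).\qed

\end{document}
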